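\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcoro}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

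\begin{document}

\title[Singular fibers of coassociative fibrations]{Singular fibers of coassociative fibrations:\\ codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holonomy $G_2$, coassociative fibration, discriminant, calibrated current, tilt excess}
\subjclass[2020]{53C38, 53C29, 49Q15}

\begin{abstract}
We study the discriminant of a coassociative fibration on a compact manifold with holonomy $G_2$. Baraglia showed that this set is not empty, and he suggested that it should have codimension two. We prove this for real analytic fibrations, and for smooth fibrations whose discriminant is a finite union of submanifolds. For fibrations which are merely continuous, with arbitrary coassociative cycles as fibers, we show that there are uncountably many singular fibers. The main tool is an a priori estimate for the tangent planes of a pair of coassociative integral cycles.
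\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(M,\vp)$ be a closed, connected $7$-manifold with a torsion-free $G_2$-structure, and let $\psi:=*\vp$. Fibrations of $M$ by submanifolds calibrated by $\psi$ are the counterpart in $G_2$ geometry of the special Lagrangian fibrations of mirror symmetry. If the holonomy of $M$ is the whole group $G_2$, some of the fibers have to be singular, by a theorem of D.~Baraglia \cite{Bar10}. In this article we ask how many.

In \cite[Chap.~6]{Bar09}, Baraglia expressed the expectation that, under reasonable assumptions on the singularities, the discriminant has codimension two in the base. This amounts to two inequalities. The harder one says that the singular fibers cannot be isolated. The difficulty is that very little is known about the way in which a compact coassociative submanifold degenerates: the limit is an integral current, which may be reducible or multiple, and its support is not known to be triangulable.

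\subsection*{Main results}

A \emph{coassociative cycle} is an integral $4$-cycle in $M$ calibrated by $\psi$. A \emph{coassociative fibration} is a continuous map
$$f:M\to B$$
to a closed, connected, smooth $3$-manifold, such that every fiber of $f$ is connected and is the support of a non-zero coassociative cycle. We say that $b\in B$ is \emph{regular} if there is a homeomorphism $\kappa$ from a neighborhood $U$ of $b$ onto an open set of $\R^3$ such that $\kappa\circ f$ is a smooth submersion on $f^{-1}(U)$. Let $B^\circ$ be the set of regular points. The closed set
$$\Delta:=B\ssm B^\circ$$
is the \emph{discriminant} of $f$. For $b\in B^\circ$ we denote by $F_b$ the fiber over $b$, oriented by $\psi$ and seen as a cycle. The space of cycles carries the flat norm $\|T\|_\flat:=\sup\{T(\gamma);\ |\gamma|\le1,\ |d\gamma|\le 1\}$, and $\cH^k$ stands for Hausdorff measure.

Our first statement requires nothing more of the singular fibers.

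\begin{bigthm}\label{thmA}
Assume that $M$ has holonomy $G_2$, and let $f:M\to B$ be a coassociative fibration. Then $\Delta$ is uncountable. More precisely, one of the following holds.
\begin{enumerate}
\item[$(i)$] We have $\cH^1(\Delta)>0$.
\item[$(ii)$] The map $b\mapsto F_b$ extends continuously to $B$, and the set $\{F_b;\ b\in\Delta\}$ has positive $\cH^3$-measure for the flat norm.
\end{enumerate}
\end{bigthm}

The assumption on the holonomy is needed, as the projection $K3\times T^3\to T^3$ shows. In the opposite direction we have the following bound.

\begin{bigthm}\label{thmB}
If a coassociative fibration is of class $\cC^\infty$, then its discriminant has Hausdorff dimension at most one.
\end{bigthm}

Together, these results confirm Baraglia's expectation under either one of two natural assumptions.

\begin{bigcoro}\label{corC}
Assume that $M$ has holonomy $G_2$, and let $f:M\to B$ be a coassociative fibration.
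\begin{enumerate}
\item[$(i)$] If $f$ is smooth and $\Delta$ is a finite union of submanifolds, then $\Delta$ has codimension exactly two.
\item[$(ii)$] If $f$ is real analytic, then $0<\cH^1(\Delta)<\infty$.
\end{enumerate}
\end{bigcoro}

For a general smooth $f$ we do not know whether $\cH^1(\Delta)>0$. The only possibility that we leave open is a set of length zero in $B$ which parametrizes a family of singular cycles of dimension at least three.

Theorem~\ref{thmA} rests on an estimate in which no fibration appears. Let $S,T$ be coassociative cycles, with mass measures $\mu_S,\mu_T$, total masses $\M(S),\M(T)$ and unit tangent $4$-vectors $\xi,\eta$. We write $\rho$ for the distance from $x$ to $y$. When $\rho$ is smaller than the injectivity radius, we compare $\xi(x)$ and $\eta(y)$ by parallel transport.

\begin{bigthm}\label{thmD}
There exist a universal constant $\ep\in(0,1)$ and constants $r_0,C>0$ depending only on $(M,\vp)$ such that
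$$\iint_{\rho<r_0}\frac{|\xi(x)-\eta(y)|^2}{\rho^{5+\ep}}\,d\mu_S(x)\,d\mu_T(y)\le C\,\M(S)\,\M(T)$$
for any two coassociative cycles $S$ and $T$.
\end{bigthm}

The monotonicity formula alone gives such a bound for the exponents smaller than $4$. The bound fails for the exponent $6$ when $S=T$ is smooth and not totally geodesic. What matters here is to go beyond $5$, which is the order of the pole of the Green function of $M$.

\subsection*{Previously known results}

To our knowledge, the only general lower bound for $\Delta$ so far was Baraglia's result that $\Delta\neq\emptyset$. Its analogue for Cayley fibrations of manifolds with holonomy $\mathrm{Spin}(7)$ was obtained recently by J.~Lin, V.~Majewski and J.~Rzemieniecki \cite{LMR26}. In the construction proposed by A.~Kovalev \cite{Kov05} and in the adiabatic program of S.~Donaldson \cite{Don16}, the discriminant is a link by design. The period map that we use, and the fact that it is a spacelike immersion, go back to \cite{Bar10} and \cite{Don16}.

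Theorem~\ref{thmB} is the analogue of an observation of M.~Gross on smooth special Lagrangian fibrations \cite{Gro99}. One should not expect it for continuous maps: the piecewise smooth local models of D.~Joyce \cite{Joy03}, multiplied by a line, have a discriminant of codimension one.

The proof of Theorem~\ref{thmD} combines two classical ideas. The test vector fields are weighted versions of those in Allard's tilt-excess inequality \cite{All72}. They are applied to pairs of points, as in the interaction Morawetz estimates of \cite{CKSTT04}. The pairing of \S\ref{ss:green} is modeled on the archimedean height pairing of algebraic cycles, cf.\ \cite{GS90}.

\subsection*{Main steps of the proof}

We outline the arguments for Theorems~\ref{thmA}, \ref{thmD} and~\ref{thmB}.

\smallskip
\noindent$\bullet$ If $\Delta$ has length zero, then after a finite cover the flat bundle with fibers $H^2(F_b,\R)$ is trivial. The periods of $\vp$ along a positive three-dimensional subspace define a local diffeomorphism $u:B^\circ\to\R^3$. Assume that $u$ extends continuously to $B$. Since the extension has degree zero, $u(\Delta)$ must contain an open set, and the theorem follows.

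The extension is easy near a fiber over which the classes of $H^2(F_b,\R)$ extend. We show that this is the case for all but finitely many fibers. At the remaining ones we represent these classes by forms with poles along the components of the fiber. The corresponding periods are then double integrals, whose kernel is $|\xi-\eta|^2\rho^{-5}$ up to a constant factor and lower order terms. They are continuous by Theorem~\ref{thmD}.

\smallskip
\noindent$\bullet$ For Theorem~\ref{thmD} we use that $S$ and $T$ are both closed and stationary. This gives integral identities on $S\times T$ whose integrands vanish to second order when $\xi=\eta$. Thanks to the cross product, one combination of them has a non-negative integrand for the weight $\rho^{-5}$. A further identity makes it strictly positive, and there is then room to increase the exponent.

\smallskip
\noindent$\bullet$ For Theorem~\ref{thmB}, the point is that a coassociative plane is determined by two of its normal vectors. Hence the fibers form a smooth foliation wherever $df$ has rank at least two.

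\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:small}: We prove Theorem~\ref{thmA}, granting Proposition~\ref{prop:green}.
\item \S\ref{sec:inter}: We prove Theorem~\ref{thmD} and deduce Proposition~\ref{prop:green} from it.
\item \S\ref{sec:smooth}: We prove Theorem~\ref{thmB} and Corollary~\ref{corC}.
\end{itemize}

\section{Fibrations with small discriminant}\label{sec:small}

\subsection{Setting}\label{ss:setting}

We follow the conventions of \cite{Joy00}, so that in a suitable orthonormal coframe
$$\vp=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.$$
Forms and multivectors are identified by the metric, and the cross product is given by $\la x\times y,z\ra=\vp(x,y,z)$. A unit simple $4$-vector $\xi$ is coassociative if $\psi(\xi)=1$. In this case $\vp$ vanishes on the plane of $\xi$, the normal space is stable under the cross product, and $\vp(*\xi)=1$, cf.\ \cite{HL82}. The holonomy of $M$ equals $G_2$ if and only if $\pi_1(M)$ is finite \cite[Prop.~10.2.2]{Joy00}.

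Homology and cohomology have real coefficients. For a compact set $K\subset M$ we use \v Cech cohomology, together with the duality
\begin{equation}\label{duality}
H_k(M,M\ssm K)\simeq\check H^{7-k}(K).
\end{equation}
If $\cH^k(K)=0$, then $K$ has topological dimension less than $k$, and so $\check H^j(K)=0$ for $j\ge k$.

\smallskip
We will need the following standard properties of a coassociative cycle $T$.

\smallskip
\noindent(a) It minimizes the mass $\M(T)=T(\psi)$ in its homology class, so it is stationary. By the monotonicity formula we have
\begin{equation}\label{density}
\mu_T(\mathbb B(x,r))\le C\,r^4\,\M(T)
\end{equation}
for every ball, and $\M(T)\ge C^{-1}$ if $T\neq0$. Moreover $\cH^4(\spt T)<\infty$. The coassociative cycles of mass at most $V$ form a compact metrizable space $\mathcal Z_V$ for the weak topology, which coincides on $\mathcal Z_V$ with the flat topology, cf.\ \cite{Fed69}.

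\smallskip
\noindent(b) By Almgren's theorem \cite{Alm00,DLS16}, there is a closed set $\Gamma\subset\spt T$ of Hausdorff dimension at most two such that $\spt T\ssm\Gamma$ is a smooth submanifold, dense in $\spt T$.

\smallskip
\noindent(c) Let $R_j$ be the connected components of $\spt T\ssm\Gamma$, oriented by $\psi$, and let $C_j$ be the current of integration on $R_j$. Then $\partial C_j$ is a flat $3$-chain supported in $\Gamma$, so it vanishes by \cite[4.1.20]{Fed69}. Hence $C_j$ is a coassociative cycle, and by (a) there are finitely many of them. We call the $C_j$ the \emph{components} of $\spt T$. By the constancy theorem, every integral $4$-cycle supported in $\spt T$ is an integral combination of the $C_j$.

\smallskip
Now let $f:M\to B$ be a coassociative fibration and set $M^\circ:=f^{-1}(B^\circ)$. The charts $\kappa$ define a smooth structure on $B^\circ$, for which $M^\circ\to B^\circ$ is a smooth fiber bundle. If $v\in T_bB^\circ$ and $\tilde v$ is its lift normal to $F_b$, we set
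$$\omega_v:=(\iota_{\tilde v}\vp)|_{F_b}.$$
This form is closed and self-dual, and $\omega_v^2=2|\tilde v|^2\,\psi|_{F_b}$, cf.\ \cite{McL98}. The forms $\omega_v$ trivialize $\Lambda^+F_b$, so for $v\ne 0$ the form $\omega_v$ is symplectic with trivial canonical bundle. By a theorem of Bauer and Li \cite{Bau08,Li06}, a closed symplectic $4$-manifold with $c_1=0$ has $b^+\le3$. Therefore
\begin{equation}\label{positive}
v\mapsto[\omega_v]\ \text{ maps }T_bB^\circ\text{ isomorphically onto a maximal positive subspace of }H^2(F_b).
\end{equation}

\subsection{Main results}

Theorem~\ref{thmA} is a reformulation of the next statement, since countable sets are negligible for $\cH^1$ and for $\cH^3$.

\begin{theo}\label{thm:small}
Assume that $\pi_1(M)$ is finite and that $\cH^1(\Delta)=0$. Then $b\mapsto F_b$ extends continuously to $B$, and $\{F_b;\ b\in\Delta\}$ has positive $\cH^3$-measure for the flat norm.
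\end{theo}

The analytic input is the following result, proved in \S\ref{ss:green}.

\begin{prop}\label{prop:green}
Let $T$ be a real linear combination of coassociative cycles which is homologous to zero. There exist a closed $2$-form $e_T$ and a $4$-form $\gamma_T$, smooth on $M\ssm\spt T$ and depending linearly on $T$, with the following properties.
\begin{enumerate}
\item[$(i)$] If $D$ is an oriented $3$-disk whose boundary misses $\spt T$, then $\int_{\partial D}e_T$ is the intersection number of $T$ and $D$, up to a universal sign.
\item[$(ii)$] We have $e_T\wedge\vp=d\gamma_T$.
\item[$(iii)$] For every $V$ there is a continuous function on $\mathcal Z_V$ whose value at any $S$ with $\spt S\cap\spt T=\emptyset$ is $S(\gamma_T)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:small}}
The proof has four steps.

\smallskip
\noindent$\bullet$ We extend the family $(F_b)$ and reduce to a simply connected base.

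\noindent$\bullet$ We show that the classes in $H^2(F_b)$ extend to the complement of finitely many fibers.

\noindent$\bullet$ We represent them by the forms $e_T$ and by smooth forms.

\noindent$\bullet$ We extend the period map to $B$ and compute its degree.

\smallskip
The argument only uses that $\Delta$ is a closed set of length zero outside of which $f$ is regular. Adding a point if necessary, which does not affect the conclusion, we assume that $\Delta\neq\emptyset$.

\subsubsection{First reductions}
Since $\cH^1(\Delta)=0$, the compact set $\Delta$ is totally disconnected. We also have $\cH^3(\Delta\times\R^2)=0$, so smooth paths and surfaces in $B$ can be pushed off $\Delta$ by small perturbations. Thus for every connected open set $U\subset B$, the set $U\ssm\Delta$ is connected and dense in $U$, and $\pi_1(U\ssm\Delta)\simeq\pi_1(U)$. In particular the cycles $F_b$, $b\in B^\circ$, are homologous and have the same mass $V$.

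\begin{lemm}\label{lem:limit}
The map $b\mapsto F_b$ extends to a continuous map $B\to\mathcal Z_V$, and $\spt F_p\subset f^{-1}(p)$ for all $p\in B$.
\end{lemm}

\begin{proof}
Let $p\in\Delta$ and let $L\subset\mathcal Z_V$ be the set of limit points of $F_b$ as $b\to p$ in $B^\circ$. It is the decreasing intersection of the closures of the sets $\{F_b;\ b\in U\ssm\Delta\}$, where $U$ runs over small balls centered at $p$. These closures are compact and connected, hence so is $L$. The elements of $L$ are supported in $f^{-1}(p)$ and have mass $V$, so $L$ is finite by (c). Therefore $L$ is a single point.
\end{proof}

The map $\pi_1(M^\circ)\to\pi_1(B^\circ)\simeq\pi_1(B)$ is onto, and it factors through $\pi_1(M)$. So the universal cover of $B$ is finite, and its pull-back is a connected finite cover of $M$. This cover is trivial over $f^{-1}(U)$ for any ball $U\subset B$. Multiplying test forms by a cut-off function, we see that the flat distance between nearby fibers is the same upstairs and downstairs, up to a bounded factor. We may therefore assume from now on that $B$ and $B^\circ$ are simply connected.

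\subsubsection{Extending the cohomology of the fiber}
We fix a fiber $F$ over a point of $B^\circ$ and we set $\Sigma:=f^{-1}(\Delta)$. For a finite set $Z\subset\Delta$ we write $\Sigma_Z:=f^{-1}(Z)$ and $M_Z:=M\ssm\Sigma_Z$.

\begin{lemm}\label{lem:finite}
There exists a finite set $Z\subset\Delta$ such that $H_2(F)\to H_2(M_Z)$ is injective.
\end{lemm}

\begin{proof}
We first observe that for every $k$ the restriction map
\begin{equation}\label{inj}
\check H^k(\Sigma)\to\prod_{p\in\Delta}\check H^k(f^{-1}(p))
\end{equation}
is injective. Indeed, a class which vanishes on $f^{-1}(p)$ vanishes on the preimage of an open and closed neighborhood of $p$ in $\Delta$, by continuity of \v Cech cohomology. If this holds for all $p$, we can partition $\Delta$ into finitely many open and closed sets over each of which the class vanishes.

The fibers have finite $\cH^4$-measure, so \eqref{inj} gives $\check H^5(\Sigma)=0$. By \eqref{duality}, $H_1(M^\circ)$ injects into $H_1(M)=0$.

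Consider next the Serre spectral sequence $H^i(B^\circ)\otimes H^j(F)\Rightarrow H^{i+j}(M^\circ)$. The generator $[\psi|_F]$ of $H^4(F)$ extends to $M^\circ$, so it is killed by $d_2$. For $a\in H^1(F)$ we get
$$0=d_2(a\cdot[\psi|_F])=d_2a\otimes[\psi|_F],$$
hence $d_2a=0$. Thus $a$ extends to $M^\circ$, and we conclude that $H^1(F)=0$. We also have $H^3(B^\circ)=0$, because $B^\circ$ is connected and not compact. So $d_2$ and $d_3$ vanish on $H^2(F)$, which means that $H_2(F)\to H_2(M^\circ)$ is injective.

Finally, let $A\subset H_3(M,M^\circ)$ be the space of classes whose boundary lies in $H_2(F)$. It has finite dimension, since $H_3(M)$ and $H_2(F)$ do. By \eqref{duality} and \eqref{inj} with $k=4$, there is a finite set $Z\subset\Delta$ such that $A\to H_3(M,M_Z)$ is injective. Suppose that a $2$-cycle in $F$ bounds a chain in $M_Z$. This chain defines an element of $A$ whose image in $H_3(M,M_Z)$ is zero. The element is therefore zero, and so is its boundary in $H_2(F)\subset H_2(M^\circ)$.
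\end{proof}

\subsubsection{Forms with poles}
We fix $Z$ as in Lemma~\ref{lem:finite}. The set $\Sigma_Z$ is the support of a coassociative cycle, and we let $C_1,\dots,C_J$ be its components.

\begin{lemm}\label{lem:poles}
Every class in $H^2(F)$ is represented by the restriction of a form $e_0+e_T$, where $e_0$ is smooth and closed on $M$, and $T=\sum n_jC_j$ is homologous to zero.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:finite} it is enough to prove that a class $c\in H_2(M_Z)$ on which all these forms vanish is zero.

We use the notation of (b) and (c). As $\check H^3(\Gamma)=\check H^4(\Gamma)=0$, we have $\check H^4(\Sigma_Z)=\bigoplus_jH^4_c(R_j)$. By \eqref{duality}, the space $H_3(M,M_Z)$ has a basis consisting of small disks $D_j$, where $D_j$ meets $R_j$ transversally and positively at one point. If $\alpha$ is a closed $4$-form on $M$, its Poincar\'e dual is represented by a $3$-cycle which misses $\Gamma$ and is transverse to the $R_j$. The image of this cycle in $H_3(M,M_Z)$ is $\sum C_j(\alpha)D_j$.

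Since the forms $e_0$ vanish on $c$, we can write $c=\sum a_j\,\partial D_j$. Proposition~\ref{prop:green}$(i)$ then shows that $\sum a_jn_j=0$ whenever $\sum n_jC_j$ is homologous to zero. By linear algebra there is a closed $4$-form $\alpha$ with $a_j=C_j(\alpha)$ for all $j$. So $\sum a_jD_j$ comes from $H_3(M)$, and $c=0$.
\end{proof}

\subsubsection{The period map}
To a closed $2$-form $e$ on $M_Z$ we attach the $1$-form on $B^\circ$ given by
$$\alpha_e(v):=\int_{F_b}e\wedge\omega_v,\qquad v\in T_bB^\circ .$$
Suppose that $e\wedge\vp=d\gamma$ near $F_b$. The derivative of $b\mapsto F_b(\gamma)$ along $v$ is $\int_{F_b}\iota_{\tilde v}(e\wedge\vp)$, and $\vp$ vanishes on $F_b$. Hence
\begin{equation}\label{primitive}
\alpha_e=d\big(b\mapsto F_b(\gamma)\big).
\end{equation}
Such a primitive $\gamma$ exists near every fiber contained in $M_Z$, singular or not, because $\check H^5$ of the fiber is zero. In particular $\alpha_e$ is closed. As $B^\circ$ is simply connected, we have $\alpha_e=du_e$ for a smooth function $u_e$ on $B^\circ$.

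\begin{lemm}\label{lem:extend}
Let $e=e_0+e_T$ be as in Lemma~\ref{lem:poles}. Then $u_e$ extends continuously to $B$. Moreover, every point of $B\ssm Z$ has a neighborhood on which
$$|u_e(b)-u_e(b')|\le C\,\|F_b-F_{b'}\|_\flat .$$
\end{lemm}

\begin{proof}
Let $p\in B\ssm Z$. Using a cut-off function, we find a smooth $4$-form $\gamma$ on $M$ and a ball $U\ni p$ such that $e\wedge\vp=d\gamma$ on $f^{-1}(U)$. The set $U\ssm\Delta$ is connected, so by \eqref{primitive} the function $u_e(b)-F_b(\gamma)$ is constant on it. Both assertions follow near $p$, thanks to Lemma~\ref{lem:limit}.

The same argument shows that $u_{e_0}$ extends continuously across $Z$. As for $e_T$, Proposition~\ref{prop:green}$(ii)$ and \eqref{primitive} show that $u_{e_T}(b)=F_b(\gamma_T)$ on $B^\circ$, up to an additive constant. This function extends continuously to $B$ by Proposition~\ref{prop:green}$(iii)$ and Lemma~\ref{lem:limit}.
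\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:poles} we can choose forms $e_1,e_2,e_3$ of the type $e_0+e_T$ whose restrictions span a maximal positive subspace of $H^2(F)$. The numbers $\int_{F_b}e_i\wedge e_j$ do not depend on $b\in B^\circ$, so the same holds on every regular fiber. Consider the continuous map
$$u:=(u_{e_1},u_{e_2},u_{e_3}):B\to\R^3 .$$
The cup product between two maximal positive subspaces of $H^2(F_b)$ is a perfect pairing, since the orthogonal of each of them is negative definite. By \eqref{positive}, $u$ is a local diffeomorphism on $B^\circ$. As $B^\circ$ is connected, we may orient $B$ so that the local degree of $u$ is $+1$ at every point of $B^\circ$.

If $y\notin u(\Delta)$, the set $u^{-1}(y)$ is finite, and its cardinality is the degree of $u$ seen as a map from $B$ to $S^3=\R^3\cup\{\infty\}$. This degree is zero. It follows that $u(\Delta)$ contains the non-empty open set $u(B^\circ)$.

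On the other hand, by Lemma~\ref{lem:extend}, the set $u(\Delta\ssm Z)$ is a countable union of Lipschitz images of subsets of $\{F_b;\ b\in\Delta\}$. The latter set must therefore have positive $\cH^3$-measure.
\end{proof}

\section{Interaction of two coassociative cycles}\label{sec:inter}

This section is devoted to Theorem~\ref{thmD} and Proposition~\ref{prop:green}. It does not depend on any fibration.

\subsection{Integral identities}\label{ss:ident}

Let $\xi,\eta$ be coassociative $4$-vectors in $\R^7$. We denote by $P,Q$ the orthogonal projections onto their planes, and we set
$$N:=1-P,\qquad N':=1-Q,\qquad\nu:=*\xi,\qquad\nu':=*\eta,\qquad X:=|\xi-\eta|^2 .$$

\begin{lemm}\label{lem:trace}
We have $X=3-\tr(NN')=\tr(QN)=\tr(PN')$.
\end{lemm}

\begin{proof}
Let $(n_i)$ and $(n_i')$ be oriented orthonormal bases of the planes of $\nu$ and $\nu'$. In an adapted coframe, each monomial of $\vp-\nu$ has exactly one factor in the plane of $\nu$. Hence $\sum n_i\wedge\iota_{n_i}\vp=\vp+2\nu$. We evaluate both sides on $\nu'$. As $\vp(\cdot,n_2',n_3')=\la\cdot,n_1'\ra$, and similarly after a cyclic permutation, we obtain $\tr(NN')=1+2\la\nu,\nu'\ra$. It remains to note that $X=2-2\la\nu,\nu'\ra$.
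\end{proof}

Given a unit vector $\zeta$, we introduce the quantities
$$p:=N\zeta,\quad p':=N'\zeta,\quad s:=|p|^2,\quad s':=|p'|^2,\quad Y:=|p-p'|^2,$$
and
\begin{equation}\label{defn}
n:=2\,|\zeta\wedge(\xi-\eta)|^2-Y .
\end{equation}
By Lemma~\ref{lem:trace} we have $\tr(N-N')^2=2X$, and so
\begin{equation}\label{trivial}
(s-s')^2\le Y\le2X,\qquad |Qp|^2\le X,\qquad |Pp'|^2\le X .
\end{equation}

Let now $S,T$ be coassociative cycles in $M$, and let $2r_0$ be smaller than the injectivity radius. For $0<\rho=d(x,y)<2r_0$, we transport $\xi(x)$ to $T_yM$ along the minimizing geodesic. The result is coassociative, since $\vp$ is parallel. We set $z:=\exp_y^{-1}(x)$ and $\zeta:=z/\rho$. All the quantities above become functions on $\spt S\times\spt T$, defined almost everywhere near the diagonal. They are even in $\zeta$, so that we would get the same functions by working in $T_xM$. Double integrals are taken with respect to $\mu_S\otimes\mu_T$, which puts no mass on the diagonal.

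We say that a pair $(\sA,\sB)$ of functions of $(\xi,\eta,\zeta)$ is \emph{null} if
\begin{equation}\label{null}
\Big|\iint\big(\chi\,\sA+\rho\chi'\,\sB\big)\Big|\le C\iint\rho^2\big(|\chi|+\rho|\chi'|\big)
\end{equation}
for every smooth function $\chi=\chi(\rho)$ with compact support in $[0,2r_0)$. Here $C$ may not depend on $S$, $T$ or $\chi$. Null pairs form a vector space.

\begin{lemm}\label{lem:null}
The pair $(\sA_0,\sB_0):=(10X,\ 2X-n)$ is null, and so is the pair
\begin{align*}
\sA_1&:=\big(2+3s^2+3s'^2\big)X+12s\,|Qp|^2+12s'\,|Pp'|^2-6(s^2+s'^2)\,Y-6(s+s')(s-s')^2,\\
\sB_1&:=\big(1+\tfrac32s^2+\tfrac32s'^2\big)Y+\tfrac32(s+s')(s-s')^2 .
\end{align*}
\end{lemm}

\begin{proof}
We fix $y$, and we test $S$ against vector fields and forms of the type $\chi(\rho)W(z)$. Here $W$ is smooth on $T_yM\ssm\{0\}$ and homogeneous of degree one, and its values are moved to $x$ by parallel transport. Such tensors are Lipschitz, and they are admissible because of \eqref{density}. In the frame obtained by radial parallel transport, the connection form is $O(\rho)$ and the differential of $\exp_y$ is $1+O(\rho^2)$. So the derivatives of our tensors are given by the Euclidean formulas, up to an error $O(\rho^2(|\chi|+\rho|\chi'|))$. We then integrate in $y$ against $\mu_T$. The roles of $S$ and $T$ can of course be exchanged.

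\smallskip
The tangential divergence of $\chi z$ along $\xi$ is $4\chi+\rho\chi'|\iota_\zeta\xi|^2$. As $S$ and $T$ are stationary, the pairs $(4,|\iota_\zeta\xi|^2)$ and $(4,|\iota_\zeta\eta|^2)$ are null. Next, we have $d(\chi\,\iota_z\eta)=4\chi\,\eta+\rho\chi'\,\zeta\wedge\iota_\zeta\eta$. As $\partial S=0$, the pair $(4\la\xi,\eta\ra,\la\iota_\zeta\xi,\iota_\zeta\eta\ra)$ is null. Combining the three, we find the null pair
\begin{equation}\label{pair1}
\big(4X,\ |\iota_\zeta(\xi-\eta)|^2\big)=\big(4X,\ X-|\zeta\wedge(\xi-\eta)|^2\big).
\end{equation}

Let $g$ be a polynomial, and consider the vector field $\chi\,g(s')\,N'z$. The gradient of $s'$ with respect to $z$ is $2(p'-s'\zeta)/\rho$. So the divergence of this field along $\xi$ equals
$$\chi\Big(g(s')\tr(PN')+2g'(s')\big(|Pp'|^2-s'\la P\zeta,p'\ra\big)\Big)+\rho\chi'\,g(s')\la P\zeta,p'\ra .$$
Here $\tr(PN')=X$ and $\la P\zeta,p'\ra=s'-\la p,p'\ra=\frac12(Y+s'-s)$. Adding the symmetric expression, we obtain a null pair $(\sA,\sB)$ with
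\begin{align*}
\sA&=\big(g(s)+g(s')\big)X+g'(s)\big(2|Qp|^2-s(Y+s-s')\big)+g'(s')\big(2|Pp'|^2-s'(Y+s'-s)\big),\\
\sB&=\tfrac12\big(g(s)+g(s')\big)Y+\tfrac12\big(g(s)-g(s')\big)(s-s').
\end{align*}
For $g=1$ this is $(2X,Y)$, and by adding twice \eqref{pair1} we get $(\sA_0,\sB_0)$. For $g(s)=1+3s^2$ it is $(\sA_1,\sB_1)$.
\end{proof}

\subsection{A pointwise inequality}

The weight $\chi=\rho^{-5}$ leads to the integrands $\sA_0-5\sB_0=5n$ and $m:=\sA_1-5\sB_1$.

\begin{prop}\label{prop:point}
There is a universal constant $C$ such that
$$n\ge0\qquad\text{and}\qquad m\ge\tfrac1{12}X-Cn$$
for all coassociative $\xi,\eta$ and all unit vectors $\zeta$.
\end{prop}

\begin{proof}
We write $p=\sigma w$ and $p'=\sigma'w'$, where $\sigma,\sigma'\in[0,1]$ and $w,w'$ are unit vectors in the planes of $\nu,\nu'$. We have $\nu=w\wedge\beta$ and $\nu'=w'\wedge\beta'$, where $\beta,\beta'$ are unit simple $2$-vectors orthogonal to $w,w'$ respectively. We set
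$$\delta:=|\sigma-\sigma'|,\qquad t:=\sigma\sigma',\qquad v:=\tfrac12\big(1-\la w,w'\ra\big),\qquad q:=1+\la w,w'\ra-2\la\beta,\beta'\ra .$$
Since $|\zeta\wedge(\xi-\eta)|=|\iota_\zeta(\nu-\nu')|=|\sigma\beta-\sigma'\beta'|$, expanding the squares gives
\begin{equation}\label{nY}
n=\delta^2+2tq,\qquad Y=\delta^2+4tv .
\end{equation}
Moreover $\la\zeta,w\ra=\sigma$ and $\la\zeta,w'\ra=\sigma'$, so that $\la w,w'\ra\ge t-\sqrt{(1-\sigma^2)(1-\sigma'^2)}\ge2t-1$. In other words,
\begin{equation}\label{range}
0\le v\le1-t .
\end{equation}

\smallskip
\noindent\textit{Step 1. The sign of $q$.}

\noindent
Choose oriented orthonormal bases $(x_1,x_2)$ of $\beta$ and $(y_1,y_2)$ of $\beta'$ such that $\la x_1,y_2\ra=\la x_2,y_1\ra=0$. We can write
$$y_i=a_ix_i+b_if_i,\qquad a_i^2+b_i^2=1,\quad b_i\ge0,$$
where $x_1,x_2,f_1,f_2$ are orthonormal. As $\vp(\nu)=\vp(\nu')=1$, we have $w=x_1\times x_2$ and $w'=y_1\times y_2$. The vector $w$ is orthogonal to $x_1\times f_2$ and to $f_1\times x_2$. Setting $\lambda:=-\la w,f_1\times f_2\ra\in[-1,1]$, we get
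$$\la\beta,\beta'\ra=a_1a_2,\qquad\la w,w'\ra=a_1a_2-\lambda b_1b_2 .$$
It follows that
\begin{equation}\label{q}
q=1-a_1a_2-\lambda b_1b_2=\tfrac12(a_1-a_2)^2+\tfrac12(b_1-b_2)^2+(1-\lambda)b_1b_2\ge0 .
\end{equation}
By \eqref{nY} we have $n\ge0$, and more precisely $\delta^2\le n$ and $2tq\le n$.

\smallskip
\noindent\textit{Step 2. Two lower bounds.}

\noindent
The vectors $f_1,f_2,f_1\times f_2$ are orthonormal, hence $\la w,f_i\ra^2\le1-\lambda^2$. Using \eqref{q}, we find
$$\sum_i\la w,y_i\ra^2\le(1-\lambda^2)(b_1^2+b_2^2)\le(b_1-b_2)^2+4(1-\lambda)b_1b_2\le4q .$$
By symmetry we also have $\sum_i\la w',x_i\ra^2\le4q$. Since $1-\la w,w'\ra^2=4v(1-v)$, this gives
\begin{equation}\label{low1}
|Qw|^2\ge4v(1-v)-4q,\qquad|Pw'|^2\ge4v(1-v)-4q .
\end{equation}
Next, $2a_1a_2=2-2v-q$ by the definition of $q$, so \eqref{q} yields $a_1^2+a_2^2\le2-2v+q$. We compute $\tr(NN')$ in the bases $(w,x_1,x_2)$ and $(w',y_1,y_2)$, and we obtain
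$$\tr(NN')\le\la w,w'\ra^2+2-2v+9q .$$
By Lemma~\ref{lem:trace} this reads
\begin{equation}\label{low2}
X\ge2v(3-2v)-9q .
\end{equation}

\smallskip
\noindent\textit{Step 3. The estimate for $m$.}

\noindent
By definition,
\begin{align*}
m={}&(2+3s^2+3s'^2)X+12s^2|Qw|^2+12s'^2|Pw'|^2\\
&-\big(5+\tfrac{27}2(s^2+s'^2)\big)Y-\tfrac{27}2(s+s')(s-s')^2 .
\end{align*}
The three numbers $|s-s'|$, $|s^2-t^2|$ and $|s'^2-t^2|$ are at most $2\delta$. The three numbers $|Qw|^2$, $|Pw'|^2$ and $Y/2$ are at most $X$. So we may replace $s^2$ and $s'^2$ by $t^2$ and drop the last term, at the cost of an error $O(\delta X+\delta^2)$. Inserting \eqref{nY} and \eqref{low1}, we get
\begin{equation}\label{m1}
m\ge(2+6t^2)X+96t^2v(1-v)-(20t+108t^3)\,v-C(n+\delta X).
\end{equation}
Set $\ell:=(10t+6t^3)/(1+2t)$. We claim that
\begin{equation}\label{affine}
20t+108t^3-96t^2(1-v)\le2\ell\,(3-2v).
\end{equation}
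Both sides are affine in $v$, so by \eqref{range} it is enough to check two values. For $v=1-t$ we have an equality. For $v=0$ the inequality reduces to $216t^3\le40+56t+120t^2$, which holds on $[0,1]$.

We multiply \eqref{affine} by $v$ and apply \eqref{low2}. As $\ell q\le16tq\le8n$, the inequality \eqref{m1} becomes
$$m\ge(2+6t^2-\ell)X-C(n+\delta X).$$
Since $2-6t+6t^2\ge\frac12$, we have
$$2+6t^2-\ell=\frac{2-6t+6t^2+6t^3}{1+2t}\ge\frac16 .$$
Finally $X\le3$, so that $C\delta X\le\frac1{12}X+C'\delta^2\le\frac1{12}X+C'n$. The proposition is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

By \eqref{defn} and \eqref{trivial}, the functions $\sA_0,\sB_0,\sA_1,\sB_1$ are bounded in absolute value by a universal multiple of $X$. Consider the null pair
$$(\sA,\sB):=\Lambda(\sA_0,\sB_0)+(\sA_1,\sB_1).$$
By Proposition~\ref{prop:point}, we can fix a universal constant $\Lambda$ such that $\sA\ge X$ and $\sA-5\sB\ge\frac1{12}X$. We then fix $\ep\in(0,1)$ such that $\ep|\sB|\le\frac1{24}X$, and we set $a:=5+\ep$. By convexity,
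\begin{equation}\label{coercive}
\sA-\theta\,\sB\ge\tfrac1{24}X\qquad\text{for all }\theta\in[0,a].
\end{equation}

Let $\chi_0\ge0$ be a cut-off function with compact support in $[0,2r_0)$, equal to $1$ on $[0,r_0]$. For $r>0$ we apply \eqref{null} to
$$\chi:=\chi_0(\rho)\,(\rho^2+r^2)^{-a/2}.$$
We have $\rho\chi'=-\theta\chi+O(1)$ uniformly in $r$, where $\theta=a\rho^2/(\rho^2+r^2)\in[0,a]$. From \eqref{coercive} we deduce that
$$\frac1{24}\iint\chi\,X\le C\iint\big(1+\rho^{-3-\ep}\big).$$
Since $3+\ep<4$, the right-hand side is at most $C\,\M(S)\M(T)$ by \eqref{density}. The theorem follows by letting $r\to0$.\qed

\begin{rema}
On a flat torus there is no error term in \eqref{null}. The pair $(\sA_0,\sB_0)$ and the inequality $n\ge0$ then show that $r^{-5}\iint_{\rho<r}|\xi-\eta|^2$ is a non-decreasing function of $r<r_0$. This misses the integrability of $|\xi-\eta|^2\rho^{-5}$ by a logarithm, which is the reason for introducing $(\sA_1,\sB_1)$.
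\end{rema}

\subsection{The Green pairing}\label{ss:green}

We now prove Proposition~\ref{prop:green}. Let $G$ be the Green operator of the Hodge Laplacian of $M$. It commutes with $d$ and $d^*$, and with the bundle maps induced by $G_2$-equivariant linear maps between spaces of forms, cf.\ \cite[\S3.5]{Joy00}. We view $T$ as a $4$-form with measure coefficients, so that $d^*T=0$, and we define
$$\tau:=GT,\qquad h:=\la\tau,\psi\ra=G\la T,\psi\ra,\qquad e_T:=*\,d\tau,\qquad\gamma_T:=h\,\psi-\tau .$$
These forms are smooth outside $\spt T$.

\smallskip
\noindent\textit{Proof of $(i)$.} The harmonic part of $T$ is zero and $d^*\tau=0$, so $d^*d\tau=T$. Hence $de_T=\pm*T$ in the sense of currents. In particular $e_T$ is closed outside $\spt T$, and $(i)$ follows from the Stokes formula.

\smallskip
\noindent\textit{Proof of $(ii)$.} A coassociative $4$-vector is a maximum point of $\psi$ on the Grassmannian, so it is orthogonal to $\Lambda^4_7=\mathfrak{so}(7)\cdot\psi$. The same is then true for $T$, for $\tau$ and for the covariant derivatives of $\tau$. For a $4$-form $\tau'$ orthogonal to $\Lambda^4_7$, the expression $\la\iota_x\tau',\iota_y\psi\ra$ is symmetric in $x$ and $y$. Thus, in an orthonormal frame $(x_i)$, we have for every vector $y$
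\begin{align*}
\la d\tau,y\wedge\psi\ra&=\la\nabla_y\tau,\psi\ra-\sum_i\la\iota_y\nabla_{x_i}\tau,\iota_{x_i}\psi\ra\\
&=\la dh,y\ra+\la d^*\tau,\iota_y\psi\ra=\la dh,y\ra .
\end{align*}
The space $\Lambda^5_7$ consists of the forms $y\wedge\psi$, and $|y\wedge\psi|^2=3|y|^2$. So the $\Lambda^5_7$-component of $d\tau$ is $\frac13dh\wedge\psi$. For any $5$-form $\theta$ we have $(*\theta)\wedge\vp=2\theta_7-\theta_{14}=3\theta_7-\theta$. Therefore
$$e_T\wedge\vp=dh\wedge\psi-d\tau=d\gamma_T .$$

\smallskip
\noindent\textit{Proof of $(iii)$.} The form $\gamma_T$ is defined for any coassociative cycle $T$, whatever its homology class. By linearity we may assume that $T$ is such a cycle. Let $G_0$ and $G_4$ be the kernels of $G$ on functions and on $4$-forms, and set
$$k:=G_0(x,y)\,\psi(\xi)\,\psi(\eta)-\la G_4(x,y)\eta,\xi\ra .$$
If $S$ and $T$ have disjoint supports, then $S(\gamma_T)=\iint k$.

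The kernels are smooth outside the diagonal. Near the diagonal they satisfy
$$G_0=c\,\rho^{-5}+O(\rho^{-3}),\qquad G_4=c\,\rho^{-5}\,\Pi+O(\rho^{-3}),$$
where $\Pi$ is the parallel transport and $c$ is the constant of the Euclidean Green function. This follows by integrating in time the heat kernel expansion \cite[\S2.5]{BGV92}, whose leading coefficient is $(1+O(\rho^2))\Pi$. Since $\psi(\xi)=\psi(\eta)=1$, we obtain
$$k=\frac c2\,\frac{|\xi-\eta|^2}{\rho^5}+O(\rho^{-3}).$$
Theorem~\ref{thmD} and \eqref{density} now give, for all $S\in\mathcal Z_V$ and all $r<r_0$,
\begin{equation}\label{tail}
\iint_{\rho<r}|k|\le C\,r^\ep\,V\,\M(T).
\end{equation}
In particular $\iint k$ is defined for every $S\in\mathcal Z_V$. Let $0\le\vartheta_r\le1$ be a smooth function on $M\times M$ which vanishes near the diagonal and equals $1$ for $\rho\ge r$. Then $\iint\vartheta_rk$ is the value of $S$ on a fixed smooth $4$-form, so it is a continuous function of $S$. By \eqref{tail}, these functions converge to $\iint k$ uniformly on $\mathcal Z_V$ as $r\to0$. The limit is continuous, and Proposition~\ref{prop:green} is proved.\qed

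\section{Smooth and real analytic fibrations}\label{sec:smooth}

Let $f:M\to B$ be a coassociative fibration of class $\cC^\infty$. We consider the compact set
$$\Delta_1:=f\big(\{x\in M;\ \rk df_x\le1\}\big).$$
By the Sard--Federer theorem \cite[3.4.3]{Fed69}, it has Hausdorff dimension at most one. Theorem~\ref{thmB} is therefore a consequence of the next statement.

\begin{theo}\label{thm:rank}
We have $\Delta\subset\Delta_1$.
\end{theo}

\begin{proof}
Let $b\notin\Delta_1$, and let $U$ be a ball around $b$ which is disjoint from $\Delta_1$. We argue in three steps.

\smallskip
\noindent\textbf{Step 1. The fibers over $U$ form a foliation.}

\noindent
Near any point of $f^{-1}(U)$, two components $f_1,f_2$ of $f$ have independent gradients. Let $E$ be the smooth distribution orthogonal to $\nabla f_1$, $\nabla f_2$ and $\nabla f_1\times\nabla f_2$. At a smooth point of a fiber, the normal space contains $\nabla f_1$ and $\nabla f_2$ and is stable under the cross product. So the tangent space of the fiber is $E$. Such points are dense by \S\ref{ss:setting}(b). It follows that $E$ is well defined on $f^{-1}(U)$, that it is integrable, and that $f$ is constant on its leaves.

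A fiber has finite $\cH^4$-measure, so it contains only finitely many plaques of any small foliation chart. As it is compact and connected, it consists of a single compact leaf.

\smallskip
\noindent\textbf{Step 2. The holonomy is trivial.}

\noindent
The fibers over the points of $U$ which are not critical values of $f$ are homologous up to sign, so they all have the same volume. Their union is dense in $f^{-1}(U)$. Indeed, $df$ has rank three on a dense open set, for otherwise some fiber would have dimension at least five, and the critical values are nowhere dense by Sard's theorem.

Fix $x\in f^{-1}(b)$ and a small transversal through $x$, with coordinates $(f_1,f_2,t)$. By what precedes, there is an integer $K$ such that the leaves which meet the transversal in at most $K$ points cover a dense subset of it. Let $\phi$ be a holonomy germ at $x$. It preserves $f_1$ and $f_2$, as well as the transverse orientation given by $\vp$. Hence it is increasing along each $t$-line. If $y$ is close to $x$ and belongs to our dense subset, the points $y,\phi(y),\dots,\phi^K(y)$ are defined and two of them coincide. By monotonicity $\phi(y)=y$. So $\phi$ is the identity.

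\smallskip
\noindent\textbf{Step 3. Conclusion.}

\noindent
By Reeb's stability theorem, the leaf $L=f^{-1}(b)$ has a neighborhood which is diffeomorphic to $L\times D$ as a foliated manifold, where $D\subset\R^3$ is a ball. The map $f$ induces a continuous map $D\to B$, which is injective by Step~1. By invariance of domain it is a homeomorphism onto a neighborhood of $b$. Its inverse is a chart $\kappa$ as in the definition of regular points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
In case $(i)$, one of the submanifolds has positive dimension by Theorem~\ref{thmA}, and all of them have dimension at most one by Theorem~\ref{thmB}.

Assume now that $f$ is real analytic. Then $\Delta_1$ is a compact subanalytic set of dimension at most one. It has finite length, and hence so does $\Delta$. Suppose by contradiction that $\cH^1(\Delta)=0$. By Theorem~\ref{thm:small}, the family $(F_b)_{b\in B}$ is continuous and $\{F_b;\ b\in\Delta_1\}$ has positive $\cH^3$-measure.

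The set $\Delta_1$ is a finite union of points and of embedded subanalytic arcs $c:[0,1]\to B$, each contained in an analytic chart. Fix such an arc. The small vectors $a\in\R^3$ for which the translate $c+a$ meets $\Delta_1$ form a set of dimension at most two. We pick a sequence $a_k\to0$ outside this set. The sets $W_k:=f^{-1}(c+a_k)$ are members of a bounded subanalytic family of sets of dimension at most five. So $\cH^5(W_k)\le C$ with $C$ independent of $k$, cf.\ \cite{Har83}.

The part of $W_k$ over a subinterval $[t,t']$ is a subanalytic, oriented topological manifold with boundary. It defines an integral current whose boundary is $F_{c(t')+a_k}-F_{c(t)+a_k}$. Hence the path $t\mapsto F_{c(t)+a_k}$ has length at most $C$ for the flat norm. Letting $k\to\infty$, we see that the same holds for the path $t\mapsto F_{c(t)}$. Thus $\{F_b;\ b\in\Delta_1\}$ has finite $\cH^1$-measure, which is a contradiction.
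\end{proof}

\end{document}
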